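\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Conn}{\textsc{Connectivity}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Quantum Messages Cannot Replace Shared Randomness\\ in Graph Sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed graph sketching, each vertex of an $n$-vertex graph sees its own neighborhood and sends one message to a referee. If the vertices share randomness, messages of $O(\log^3 n)$ bits let the referee decide whether the graph is connected. For some problems, most famously equality, quantum messages can do the job of shared randomness.

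We show that they cannot do so for connectivity. If the vertices share neither randomness nor entanglement with one another, every bounded-error protocol needs messages of $\Omega(n^{1/16})$ qubits. This holds even if each vertex shares unlimited entanglement with the referee. Earlier polynomial lower bounds apply only to classical protocols that are deterministic or have exponentially small error.

The proof builds on an idea from pseudo-deterministic streaming: one message can be reused for a long sequence of adaptive queries, provided that the sequence depends only on the input.
\end{abstract}

\section{Introduction}

Consider a network in which every vertex knows its neighbors and sends a single message to a referee, who wants to know whether the network is connected. A vertex cannot tell which of its edges are bridges, so one might expect it to have to send most of them. Ahn, Guha and McGregor \cite{AGM12} showed that $O(\log^3 n)$ bits per vertex are enough. In their protocol the referee adds up the messages of a set of vertices, and the edges inside the set cancel. For this to work, the vertices must agree on their random hash functions.

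A simpler problem shows the same dependence on shared coins. Suppose Alice and Bob each hold an $n$-bit string, and the referee must decide whether the strings are equal. With shared coins, $O(1)$ bits suffice. With private coins, $\Omega(\sqrt n)$ bits are necessary \cite{NS96,BK97}. However, if the messages are \emph{quantum}, then $O(\log n)$ qubits suffice, with no shared coins and no entanglement \cite{BCWW01}. Each player sends a superposition over all hash functions, and the referee compares the two superpositions. Le Gall, Nadler, Nishimura and Oshman \cite{LNNO24} extended this to a class of protocols with many players, including protocols for several graph problems. The connectivity sketch is not in their class. This leaves the following question:

\begin{center}
\emph{Can polylogarithmic quantum messages decide connectivity without shared randomness?}
\end{center}

\subsection{Our Contributions}

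We answer the question in the negative. Let \Conn\ be the problem of deciding whether a simple graph on the vertex set $[n]$ is connected.

\begin{theorem}\label{thm:main}
Every quantum sketching protocol for \Conn\ with error at most $1/3$, in which the vertices share no randomness and no entanglement with one another, has messages of $\Omega(n^{1/16})$ qubits. This holds even if each vertex shares an arbitrary entangled state with the referee.
\end{theorem}

To our knowledge, no superpolylogarithmic quantum lower bound was known for this problem. The theorem also applies to finding a spanning forest or the connected components, since either one decides connectivity. We do not expect the exponent to be optimal; the upper bound of \cite{HKTZZ19} is $O(\sqrt n\log n)$.

We can also say how much shared randomness is needed.

\begin{corollary}\label{cor:seed}
For \Conn\ to have a quantum sketching protocol with polylogarithmic messages and no entanglement between vertices, $\Theta(\log n)$ shared random bits are necessary and sufficient.
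\end{corollary}

\paragraph{Techniques}
Our starting point is the argument of Goldwasser, Grossman, Mohanty and Woodruff \cite{GGMW20} against pseudo-deterministic streaming algorithms. There, Bob uses Alice's message to find one of her elements, removes that element from his query, and repeats with the same message. For a general randomized protocol this fails, because his later queries depend on Alice's coins. For a pseudo-deterministic protocol the sequence of queries is a function of the input alone. Bob therefore recovers more information than a short message can hold.

We apply this to a vertex, the \emph{hub}, with a few edges leaving its own part of the graph and many edges inside it. We try to recover the outgoing edges one by one. Each time we find one, we move its endpoint into the hub's part, which does not change the hub's message. The hub cannot tell outgoing edges from internal ones, so even many copies of its message say little about the outgoing edges. The difficulty lies in the messages of the rest of its part, which may let the referee cancel the internal edges. Every further copy of those messages can reveal more, so we can afford very few copies.

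Nothing makes a connectivity protocol pseudo-deterministic in the sense required, and quantum fingerprinting shows that two senders can imitate shared coins. We therefore split the hub's part into many \emph{cells}, whose messages are in a product state. We show that the noise in the message of a typical cell has almost no effect on the referee (Claim~\ref{claim:one-copy}). So if we are given the inputs of the other cells and many copies of the hub's message, then \emph{one} copy of that cell's message predicts an outgoing edge which is determined by the input alone. This is the property that the argument of \cite{GGMW20} needs. As in their bound for low-entropy algorithms, a little advice keeps the recovery on the predetermined path.

The referee outputs only one bit, so we also need to turn a decision into a prediction. A hybrid argument predicts one edge from the earlier edges, but using it repeatedly would be circular. We show that a short hash of each earlier edge is enough (Claim~\ref{claim:predict}).

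\subsection{Related work}

The model was introduced by Becker et al.\ \cite{BMN11}. With shared randomness, $\Theta(\log^3 n)$ bits is the right answer both for spanning forests \cite{NY19} and for connectivity \cite{Yu21}. Holm, King, Thorup, Zamir and Zwick \cite{HKTZZ19} gave a private-coin protocol with $O(\sqrt n\log n)$ bits. The closest lower bound to ours is due to Robinson and Tan \cite{RT26}. They prove $\Omega(n^{1/3})$ for classical protocols that are deterministic or have exponentially small error. Their exponent is larger than ours, but their theorem covers neither constant error nor quantum messages. On the algorithmic side, Holm and Lolck \cite{HL26} recently improved on the naive deterministic sketch.

Several parts of our construction come from this line of work. Nelson and Yu \cite{NY19} attach many gadgets to a small set of vertices, so that the messages of that set say little about a typical gadget. Yu \cite{Yu21} splits the set into two sides to obtain a decision problem, and has his own classical method for recovering elements from decisions. Robinson and Tan \cite{RT25} use a random split to find indistinguishable neighborhoods for deterministic protocols. Repeated recovery from one message also appears in the work of Kapralov et al.\ \cite{KNP17}.

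In the quantum setting, Yao \cite{Yao03} showed that any two-player simultaneous protocol with shared coins and $c$ bits can be simulated without shared coins using $2^{O(c)}\log n$ qubits. Shared randomness is known to beat quantum messages for a two-player relation \cite{GKRW06} and for a multiparty problem about the parity of the inputs \cite{GIW13}. In graph sketching every edge is known to two players, and we do not know a reduction from those problems. We avoid repeated measurements by using the chain rule for entropy, following Nayak \cite{Nay99}. Claim~\ref{claim:one-copy} is an operator version of the first-order Hoeffding decomposition \cite{Hoe48}.

\subsection{Open Problems}

\paragraph{The exponent:} What is the quantum complexity of \Conn? In particular, do quantum messages give any polynomial saving over private coins?

\paragraph{Limited entanglement:} Corollary~\ref{cor:seed} concerns a common random string. Is there a polylogarithmic protocol in which each vertex holds only $o(\log n)$ qubits of an arbitrary shared state?

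\subsection{Table of complexities}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Model} & \textbf{Lower bound} & \textbf{Upper bound}\\ \hline
Classical, shared randomness & $\Omega(\log^3 n)$ \cite{Yu21} & $O(\log^3 n)$ \cite{AGM12}\\ \hline
Classical, deterministic & $\Omega(n^{1/3})$ \cite{RT26} & $O(n)$; see also \cite{HL26}\\ \hline
Quantum, no shared randomness & $\Omega(n^{1/16})$ (Theorem~\ref{thm:main}) & $O(\sqrt n\log n)$ \cite{HKTZZ19}\\ \hline
\end{tabular}
\caption{Message length per vertex for \Conn.}
\end{table}

\section{Preliminaries}

Logarithms are base $2$, all Hilbert spaces are finite-dimensional, and $\Id$ is the identity operator. The trace distance of two states is $\frac12\|\rho-\sigma\|_1$.

\begin{definition}[Quantum sketching protocol]
A protocol with $s$-qubit messages specifies, for each vertex $v$ and each possible neighborhood $N$, a state $\rho_v(N)$ of two registers $S_v,R_v$. The register $S_v$ has $s$ qubits, and the marginal state of $R_v$ does not depend on $N$. On input $G$, the referee measures $\bigotimes_v\rho_v(N_G(v))$ and outputs the result.
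\end{definition}

Here $S_v$ is what the vertex sends, and $R_v$ is the referee's half of any state shared with $v$. We call the two registers together the \emph{message} of $v$. The states may be mixed, so private coins are included.

We use the chain rule, data processing and strong subadditivity for von Neumann entropy, and the following standard facts \cite{Wil17,Tom16}. Here $O$ is any quantum register.
\begin{enumerate}
\item If $S$ has $s$ qubits, then $I(X;S\mid O)\le 2s$.
\item If $X_1,\dots,X_t$ are independent classical variables, then $\sum_i I(X_i;O)\le I(X_1\cdots X_t;O)$.
\item If $X$ and $W$ are classical, then $H(X\mid O)\le H(W)+H(X\mid WO)$.
\item Let $c$ be a uniform bit. If the states of $O$ given $c=0$ and $c=1$ are at trace distance at most $\tau$, then $H(c\mid O)\ge\log\frac{2}{1+\tau}$. If $c$ can be guessed from $O$ with error at most $\delta\le 1/2$, then $H(c\mid O)$ is at most the binary entropy of $\delta$.
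\end{enumerate}

\begin{lemma}\label{lem:cost}
Let $M$ consist of $t$ messages, where repeated copies are allowed. Suppose that, given the input graph, they are in a product state with each other and with $(X,O)$. Then $I(X;M\mid O)\le 2ts$.
\end{lemma}
\begin{proof}
Write $M=SR$. The state of $R$ is the same for all graphs, so $R$ is independent of $(X,O)$. Hence $I(X;M\mid O)=I(X;S\mid RO)\le 2ts$.
\end{proof}

The next lemma is Fano's inequality for list decoding.

\begin{lemma}\label{lem:list}
Let $Y\in[q]$ be classical, and let $O$ have state $\rho_y$ when $Y=y$. Suppose that operators $0\preceq\Lambda_y\preceq\Id$ satisfy $\sum_y\Lambda_y\preceq L\Id$, where $1\le L\le q$, and that $\E\tr(\Lambda_Y\rho_Y)\ge1-\varepsilon$. Then
\[H(Y\mid O)\le 1+\log L+\varepsilon\log q.\]
\end{lemma}
\begin{proof}
The relative entropy of $\rho_{YO}$ with respect to $(\Id/q)\otimes\rho_O$ is $\log q-H(Y\mid O)$. The test $\sum_y|y\rangle\langle y|\otimes\Lambda_y$ accepts the first state with probability at least $1-\varepsilon$, and the second with probability at most $L/q$. By data processing, the relative entropy is at least $(1-\varepsilon)\log(q/L)-1$.
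\end{proof}

We also use a coupling due to McDiarmid \cite{McD80}, and include its proof.

\begin{lemma}\label{lem:coupling}
Let $\mathcal F$ be a family of partial colorings of a finite set $V$ with three colors, and let $p\le1/3$. Independently, give each element each color with probability $p$, and leave it blank otherwise. Let $W$ contain each element independently with probability $p$. Then
\[\Pr[\text{the coloring extends a member of }\mathcal F]\ \ge\ \Pr[W\text{ contains the domain of a member of }\mathcal F].\]
\end{lemma}
\begin{proof}
View the elements of $W$ as wildcards, which match every color, and the other elements as blank. Change the elements from the wildcard distribution to the color distribution one at a time. Fix all elements except the one being changed. The event that some member of $\mathcal F$ is matched is then certain, or impossible, or holds exactly when this element matches a color in some nonempty set $C$. In the last case, its probability goes from $p$ to $|C|p$.
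\end{proof}

\section{\Conn: Quantum lower bounds}

Fix a protocol for \Conn\ with $s$-qubit messages. By repeating it a constant number of times and padding, we may assume that its error is at most $10^{-4}$ and that $s$ exceeds a large absolute constant. Set
\[k=s,\qquad q=\lceil k^{11/2}\rceil,\qquad K=10^4k,\qquad u=kq,\qquad w=2K^2u+2.\]
We will show that $n=O(wus)=O(s^{16})$. We may assume $n\ge 512w$.

\paragraph{Proof Overview:}
We look for a small gadget that can be attached to either of two sides of a graph, without its own messages showing clearly which side was chosen. Claim~\ref{claim:exists} says that most choices of vertices contain such a gadget. Claim~\ref{claim:assemble} attaches many gadgets to the same two sides. If $n$ is too large, the vertices of the two sides cannot report where all the gadgets went, and the referee fails.

\begin{definition}[Switch]
A \emph{switch} consists of disjoint vertex sets $B,P_0,P_1$, an \emph{anchor} $z\in B$, and two distributions $\mu_0,\mu_1$ on graphs. We call $B$ the \emph{body} and $P_0,P_1$ the \emph{ports}. We require the following.
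\begin{enumerate}
\item In every graph in the support of $\mu_c$, each edge has an endpoint in $B$, and the neighborhood of $z$ is $B\setminus\{z\}$. At least one edge leaves $B$, and every edge leaving $B$ ends in $P_c$.
\item The joint states of the messages of $B$, averaged over $\mu_0$ and over $\mu_1$, are at trace distance at most $0.99$.
\end{enumerate}
\end{definition}

\begin{definition}[Placement]
A \emph{placement} is a pair $(F,U)$ of disjoint ordered tuples of distinct vertices, of lengths $w$ and $u$. We call $F$ its \emph{frame}. The placement is \emph{good} if there is a switch with $F\subseteq B\subseteq F\cup U$ and $P_0\cup P_1\subseteq U$.
\end{definition}

\begin{claim}\label{claim:exists}
A uniformly random placement is good with probability at least $3/4$.
\end{claim}

We prove this in Section~\ref{sec:switch}.

\begin{claim}\label{claim:assemble}
If a uniformly random placement is good with probability at least $3/4$, then $n=O(wus)$.
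\end{claim}

\begin{proof}
We first find many switches with disjoint bodies and compatible ports. Let $\ell_0=\lfloor n/(64w)\rfloor\ge8$. Choose disjoint frames $F_1,\dots,F_{\ell_0}$ uniformly at random. Call the other $N\ge n/2$ vertices the \emph{pool}, and put $p=8u/N$. Independently give each pool vertex each of the colors $0,1,b_1,\dots,b_{\ell_0}$ with probability $p$, and leave it blank otherwise. This is possible because $(\ell_0+2)p\le1/2$.

Say that $j$ \emph{succeeds} if there is a switch with $F_j\subseteq B$ in which $B\setminus F_j$ has color $b_j$, $P_0$ has color $0$, and $P_1$ has color $1$. Let $W$ contain each pool vertex independently with probability $p$. By Chebyshev's inequality, $|W|\ge u$ with probability at least $5/6$. Conditioned on this, let $U$ be a uniformly random ordered $u$-tuple from $W$. Then $(F_j,U)$ is a uniformly random placement. Applying Lemma~\ref{lem:coupling} for each fixed choice of frames, we see that $j$ succeeds with probability at least $\frac56\cdot\frac34>\frac12$.

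It follows that at least $\ell_0/4$ indices succeed with probability at least $1/3$. Let $Q_0,Q_1$ be the classes of colors $0$ and $1$. Their total size has expectation $16u$, so it exceeds $64u$ with probability at most $1/4$. Fix an outcome with at least $\ell_0/4$ successes and $|Q_0|+|Q_1|\le64u$, and discard one of the switches. We are left with $\ell\ge\ell_0/8$ switches, with disjoint bodies $B_1,\dots,B_\ell$, anchors $z_1,\dots,z_\ell$, and ports inside $Q_0$ and $Q_1$. The set $Z$ of vertices outside these bodies and outside $Q_0\cup Q_1$ is nonempty. Fix $z_0\in Z$.

Now choose independent uniform bits $c_1,\dots,c_\ell$. For each $j$, independently sample a graph from the distribution $\mu_{c_j}$ of switch $j$. Let $G$ be the union of these graphs, a fixed path through $Q_0\cup Z$, and a fixed path through $Q_1$. Then $G$ has two components, and adding the edge $z_jz_0$ makes it connected if and only if $c_j=1$.

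Let $M_j$ be the messages of $B_j$ in $G$, let $M=M_1\cdots M_\ell$, and let $M_Q$ be the messages of $Q_0\cup Q_1$. The neighborhoods of the anchors and of the vertices of $Z$ are fixed. So from $MM_Q$ we can produce all messages for $G+z_jz_0$, by preparing those of $z_j$ and $Z$ ourselves. Running the referee then guesses $c_j$ with error at most $10^{-4}$. Hence
\[H(c_1\cdots c_\ell\mid MM_Q)\le\sum_jH(c_j\mid MM_Q)\le0.002\,\ell.\]
On the other hand, the pairs $(c_j,M_j)$ are in a product state, so
\[H(c_1\cdots c_\ell\mid M)=\sum_jH(c_j\mid M_j)\ge\ell\log\tfrac{2}{1.99}\ge0.007\,\ell.\]
By Lemma~\ref{lem:cost}, the difference of these two entropies is at most $128us$. Therefore $\ell=O(us)$, and so $n=O(wus)$.
\end{proof}

Since $u=O(s^{13/2})$ and $w=O(s^{17/2})$, Claims~\ref{claim:exists} and~\ref{claim:assemble} give $n=O(s^{16})$, which proves Theorem~\ref{thm:main}.

\section{Finding a Switch}\label{sec:switch}

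In this section we prove Claim~\ref{claim:exists}.

\paragraph{Proof Overview:}
The outgoing edges of the hub encode a string $x\in[q]^k$. We define a collection $\Theta$ of inputs and messages which, for most placements, has only $O(s)$ bits of information about $x$ (Claim~\ref{claim:little}). If the placement is not good, then for any set of already recovered coordinates there is a canonical next coordinate that can be weakly predicted (Claim~\ref{claim:predict}). The prediction can be made reliable using only $\Theta$ and some short advice (Claim~\ref{claim:one-copy}). Recovering all the coordinates in their canonical order shows that $\Theta$ has $\Omega(k\log k)$ bits of information about $x$, a contradiction.

\subsection{The gadget}

A \emph{unit} is a tuple of $u$ vertices, which we identify with $[k]\times[q]$. A string $x\in[q]^k$ selects the vertices $(i,x_i)$ of a unit. Given a placement $(F,U)$, we call $U$ the \emph{port unit}. We divide $F$, according to position, into an anchor $z$, a hub $v$, and $K$ \emph{cells}. Each cell consists of $K$ units and $Ku$ further vertices, called its \emph{decoys}.

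Let $x\in[q]^k$ and $T=(T_1,\dots,T_K)$, where $T_j$ lists one string for each unit of cell $j$. For $J\subsetneq[k]$, define the body
\[B=F\cup\{(i,x_i)\in U: i\in J\},\]
and form a random graph with the following edges.
\begin{itemize}
\item The anchor is joined to every other vertex of $B$.
\item The hub is joined to the vertices selected by $x$ in $U$, and to those selected by $T_j$ in cell $j$, for every $j$.
\item In each unit of its own cell, each decoy is joined to the vertices selected by an independent uniformly random string.
\end{itemize}
The edges leaving $B$ go from the hub to the vertices $(i,x_i)$ with $i\notin J$.

Let $\alpha=\alpha(T,x)$ be the state of the hub's message. Let $\beta_j=\beta_j(T_j)$ be the joint state of the messages of cell $j$, averaged over the edges of its decoys. Different cells have independent decoy edges, so the hub and the cells together send
\[\rho(T,x)=\alpha\otimes\beta_1\otimes\cdots\otimes\beta_K.\]
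This state does not depend on $J$. The other messages from $B$ are in a fixed state once $J$ and $x_J$ are fixed.

Let $T$, $x$ and $j\in[K]$ be independent and uniform. Write $T_{-j}$ for $T$ without $T_j$. Let $\Theta$ consist of $j$, $T_{-j}$, and registers in the state $\alpha^{\otimes K}\otimes\beta_j$. In entropy expressions we use $\alpha^{\otimes K}$ and $\beta_j$ as names for these registers.

\begin{claim}\label{claim:little}
For at least $3/4$ of all placements, $I(x;\Theta)\le24s$.
\end{claim}

\begin{proof}
Fix $j$. Given $T_j$, the register $\beta_j$ is independent of $(x,T_{-j},\alpha^{\otimes K})$. By the chain rule and data processing,
\[I(x;T_{-j}\,\alpha^{\otimes K}\beta_j)\le I(x;\alpha^{\otimes K}\mid T_{-j})+I(T_j;\beta_j).\]
We bound the expectation of each term over a random placement.

For the first term, fix the anchor, the hub, the units outside cell $j$ and $U$, and the set of the remaining $K+1$ units. The port unit is uniform among these $K+1$ units. The hub's neighborhood consists of the anchor and one uniform string in each unit, whichever of them is the port unit. The strings are independent. So the sum of the first term over the $K+1$ choices is at most the information that $\alpha^{\otimes K}$ has about all $K+1$ strings, given $T_{-j}$. This is at most $2Ks$ by Lemma~\ref{lem:cost}. The first term therefore has expectation at most $2s$.

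For the second term, fix the anchor, the units of cell $j$, and the set $A$ consisting of the hub and the decoys of cell $j$. The hub is uniform in $A$, and $|A|=Ku+1$. Consider an auxiliary graph in which the anchor is joined to $A$ and to these units, and each vertex of $A$ is joined to an independent uniform string in each of these units. Let $M$ be the $2Ku+1$ messages of $A$ and of the units. For each choice of hub, $(T_j,\beta_j)$ has the same state as that vertex's strings together with $M$ minus that vertex's message. By independence and Lemma~\ref{lem:cost}, the sum of the second term over all choices is at most $2s(2Ku+1)$. Its expectation is therefore at most $4s$.

Averaging over $j$, the expectation of $I(x;\Theta)$ is at most $6s$. The claim follows from Markov's inequality.
\end{proof}

\subsection{From a decision to a canonical prediction}

Let $m=10^4k^2$. Let $\eta=(\eta_1,\dots,\eta_k)$ be independent uniformly random functions from $[q]$ to $\{\pm1,\dots,\pm m\}$. The \emph{hint} for $x$ is $h=(\eta_1(x_1),\dots,\eta_k(x_k))$.

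\begin{claim}\label{claim:predict}
Suppose the placement is not good. Then there are
\begin{itemize}
\item a rule that assigns to each $T$, $x$ and $J\subsetneq[k]$ a coordinate $i=i(T,x,J)\notin J$, and
\item operators $0\preceq E_y\preceq\Id$ for $y\in[q]$, determined by $(J,x_J,i,\eta,h)$, with $\sum_yE_y\preceq2k\Id$,
\end{itemize}
such that for every $T$, $x$ and $J$,
\[\Pr_\eta\big[\tr(E_{x_i}\,\rho(T,x))\ge0.4/k\big]\ge63/64.\]
\end{claim}

Note that the coordinate $i$ does not depend on $\eta$ or on the outcome of any measurement.

\begin{proof}
Fix $J$ and $x_J$, and let $\bar J=[k]\setminus J$.

\emph{A test for each choice of ports.}
A sign vector $c\in\{\pm1\}^{\bar J\times[q]}$ splits the vertices $\bar J\times[q]$ of $U$ into two ports. For $\sigma=\pm1$, let $\mathcal D_\sigma$ be the convex hull of the states $\rho(T,x)$, where $T$ is arbitrary, $x$ extends $x_J$, and $c(l,x_l)=\sigma$ for all $l\in\bar J$. Two states from $\mathcal D_{+1}$ and $\mathcal D_{-1}$ at trace distance at most $0.99$ would give a switch. Since the placement is not good, there are no such states.

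By the minimax theorem, there is then an operator $0\preceq\Phi\preceq\Id$ with $\tr\Phi(\rho_+-\rho_-)\ge0.99$ for all $\rho_+\in\mathcal D_{+1}$ and $\rho_-\in\mathcal D_{-1}$. So the Hermitian operator $\Psi(c)=2\Phi-\Id$ has norm at most $1$, and
\begin{equation}\label{eq:test}
\sigma\tr(\Psi(c)\rho)\ge0.98\qquad\text{for all }\rho\in\mathcal D_\sigma.
\end{equation}
If one of the two hulls is empty, a suitable choice of $\Psi(c)=\pm\Id$ satisfies \eqref{eq:test}. Replacing $\Psi(c)$ by $(\Psi(c)-\Psi(-c))/2$ preserves \eqref{eq:test}, so we may assume that $\Psi$ is odd.

Extend $\Psi$ multilinearly to $\zeta\in[-1,1]^{\bar J\times[q]}$. That is, $\Psi(\zeta)=\E\,\Psi(c)$, where $c$ has independent signs with mean $\zeta$. We write $\partial_{i,y}$ for the derivative in the variable $(i,y)$.

\emph{The canonical coordinate.}
Fix $T$ and $x$, and let $\varphi(\zeta)=\tr(\Psi(\zeta)\rho(T,x))$, so that $|\varphi|\le1$. Let $e$ be the indicator vector of $\{(l,x_l):l\in\bar J\}$, and let $e_{<i}$ be its part with $l<i$. We have $\varphi(0)=0$ by oddness, and $\varphi(e)\ge0.98$ by \eqref{eq:test}. By multilinearity,
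\[\varphi(e)-\varphi(0)=\sum_{i\in\bar J}\partial_{i,x_i}\varphi(e_{<i}).\]
Let $i(T,x,J)$ be the smallest $i\in\bar J$ with $\partial_{i,x_i}\varphi(e_{<i})\ge0.98/k$.

\emph{Replacing $e_{<i}$ using the hint.}
Define a vector $\zeta$, determined by $(J,i,\eta,h)$, by
\[\zeta(l,y)=\begin{cases}+1&\text{if }l<i\text{ and }\eta_l(y)=h_l,\\-1&\text{if }l<i\text{ and }\eta_l(y)=-h_l,\\0&\text{otherwise.}\end{cases}\]
For $l<i$ we have $\zeta(l,x_l)=1$. The entries with $l<i$ and $y\ne x_l$ are independent, with mean $0$ and variance $1/m$. As a function of these entries, $\partial_{i,x_i}\varphi(\zeta)$ is a multilinear polynomial $\sum_Sa_S\zeta^S$, and it is bounded by $1$ in absolute value on the cube. By Parseval's identity, $\sum_Sa_S^2\le1$. Over the choice of $\eta$, its mean is $a_\emptyset=\partial_{i,x_i}\varphi(e_{<i})$, and its variance is $\sum_{S\ne\emptyset}a_S^2m^{-|S|}\le1/m$. Chebyshev's inequality gives
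\begin{equation}\label{eq:hint}
\Pr_\eta\big[\partial_{i,x_i}\varphi(\zeta)<0.9/k\big]\le\frac{k^2}{0.08^2\,m}=\frac1{64}.
\end{equation}

\emph{The operators.}
Let $D_y=\partial_{i,y}\Psi(\zeta)$. Since $\zeta(i,\cdot)=0$, we have $D_y=\E[c(i,y)\Psi(c)]$, and the signs $c(i,y)$ are independent and uniform. For any vector $\psi$, Bessel's inequality gives
\[\sum_y\|D_y\psi\|^2\le\E\|\Psi(c)\psi\|^2\le\|\psi\|^2.\]
Thus $\sum_yD_y^2\preceq\Id$. Obtain $E_y$ from $D_y$ by replacing every eigenvalue below $1/(2k)$ with $0$. Then $0\preceq E_y\preceq\Id$ and $E_y\preceq2kD_y^2$, so $\sum_yE_y\preceq2k\Id$. Also $E_y\succeq D_y-\Id/(2k)$. Hence
\[\tr(E_{x_i}\rho(T,x))\ge\partial_{i,x_i}\varphi(\zeta)-0.5/k,\]
and the claim follows from \eqref{eq:hint}.
\end{proof}

\subsection{One copy of a typical cell is enough}

The prediction above succeeds with probability only about $1/k$. Repeating it directly would take about $k$ copies of every message. We now show that a typical cell need not be copied at all. This is the step that fails when the vertices share randomness.

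Let $A,C_1,\dots,C_K$ be the registers of $\alpha,\beta_1,\dots,\beta_K$. Write $\beta_{-j}$ for the tensor product of the states $\beta_{j'}$ with $j'\ne j$. For an operator $E$ on all these registers, define
\[E^{(j)}=\tr_{C_{-j}}\!\big[E\,(\Id_{AC_j}\otimes\beta_{-j})\big],\qquad X_j(E)=\frac1K\sum_{t=1}^KE^{(j)}_{A_tC_j}.\]
Here $A_1,\dots,A_K$ are copies of $A$, and the subscript shows where $E^{(j)}$ acts. The map $E\mapsto X_j(E)$ is linear and positive, and it sends $\Id$ to $\Id$. It is determined by $j$ and $T_{-j}$.

\begin{claim}\label{claim:one-copy}
Fix $T$ and $x$. Let $0\preceq E\preceq\Id$ and $\mu=\tr(E\rho(T,x))$. In the state $\alpha^{\otimes K}\otimes\beta_j$, the observable $X_j(E)$ has mean $\mu$, and
\[\frac1K\sum_{j=1}^K\Var X_j(E)\le\frac{2\mu}{K}.\]
\end{claim}

\begin{proof}
Each summand of $X_j(E)$ has mean $\mu$. Let $Y_j=\tr_A[E^{(j)}(\alpha\otimes\Id)]$, an observable on $C_j$ with $\tr(Y_j\beta_j)=\mu$.

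Expand $X_j(E)^2$ as an average over pairs $t,t'$. Since $0\preceq E^{(j)}\preceq\Id$, each term with $t=t'$ has expectation at most $\mu$. For $t\ne t'$, tracing out $A_t$ and $A_{t'}$ shows that the expectation is $\tr(Y_j^2\beta_j)$. Therefore
\[\Var X_j(E)\le\frac\mu K+\big(\tr(Y_j^2\beta_j)-\mu^2\big).\]
It remains to show that the expressions in parentheses sum to at most $\mu$.

Purify $\alpha,\beta_1,\dots,\beta_K$ separately, obtaining a product vector $\omega=\omega_0\otimes\omega_1\otimes\cdots\otimes\omega_K$. For $j\in[K]$, let $V_j$ be the subspace obtained by replacing $\omega_j$ with an arbitrary vector orthogonal to $\omega_j$, and keeping the other factors. These subspaces are mutually orthogonal. The projection of $E\omega$ onto $V_j$ is $\omega$ with $\omega_j$ replaced by $(Y_j-\mu\Id)\omega_j$. Its squared norm is $\tr(Y_j^2\beta_j)-\mu^2$. The sum of these squared norms is at most $\|E\omega\|^2=\tr(E^2\rho(T,x))\le\mu$.
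\end{proof}

\subsection{Recovering the whole string}

\begin{proof}[Proof of Claim~\ref{claim:exists}]
By Claim~\ref{claim:little}, it is enough to show that every placement with $I(x;\Theta)\le24s$ is good. Suppose that such a placement is not good, and apply Claim~\ref{claim:predict}. Set $J_0=\emptyset$, and for $r=1,\dots,k$ set
\[i_r=i(T,x,J_{r-1}),\qquad J_r=J_{r-1}\cup\{i_r\}.\]
This order is a function of $(T,x)$ alone. Choose $\eta$ independently of $(T,x,j)$, and define the advice $W=(i_1,\dots,i_k,h)$. Then $H(W)\le k\log(2km)$.

Fix $r$, and let $O_r=(\Theta,\eta,W,x_{i_1},\dots,x_{i_{r-1}})$. The classical part of $O_r$ determines the operators $E_y$ of Claim~\ref{claim:predict} for $J=J_{r-1}$ and $i=i_r$. It also determines the operators $X_j(E_y)$. Let $\Lambda_y$ be the projector onto the eigenspaces of $X_j(E_y)$ with eigenvalue at least $1/(5k)$. Then
\[\sum_y\Lambda_y\preceq5k\,X_j\Big(\sum_yE_y\Big)\preceq10k^2\Id.\]

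We bound the probability that the true value $y=x_{i_r}$ is rejected by $\Lambda_y$. Condition on $(T,x)$. This fixes $J_{r-1}$ and $i_r$, while $\eta$ and $j$ remain independent and uniform. This is where we use that the order is canonical. Except with probability $1/64$ over $\eta$, we have $\mu:=\tr(E_y\rho(T,x))\ge0.4/k$, and then the threshold $1/(5k)$ is at most $\mu/2$. For such an $\eta$, Claim~\ref{claim:one-copy} and Chebyshev's inequality bound the rejection probability, averaged over $j$, by
\[\frac{4}{\mu^2}\cdot\frac{2\mu}{K}\le\frac{20k}{K}=0.002.\]
The total rejection probability is therefore less than $0.02$. By Lemma~\ref{lem:list}, with the operators $\Lambda_y$ controlled on the classical part of $O_r$,
\[H(x_{i_r}\mid O_r)\le1+\log(10k^2)+0.02\log q.\]

Each of these $k$ inequalities concerns the same unmeasured state $\Theta$, so the chain rule lets us add them. Since $\eta$ is independent of $(x,\Theta)$,
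\begin{align*}
k\log q-24s\ \le\ H(x\mid\Theta\,\eta)
&\le H(W)+\sum_{r=1}^kH(x_{i_r}\mid O_r)\\
&\le k\big(\log(2km)+1+\log(10k^2)+0.02\log q\big).
\end{align*}
With $s=k$ and $m=10^4k^2$, this says that $0.98\log q\le5\log k+O(1)$. But $q\ge k^{11/2}$, so $0.98\log q\ge5.39\log k$. This is a contradiction once $k$ exceeds an absolute constant.
\end{proof}

\section{The Amount of Shared Randomness}

\begin{proof}[Proof of Corollary~\ref{cor:seed}]
Suppose a protocol has $s$-qubit messages, $b$ shared uniformly random bits, and error at most $1/3$. Run $36$ independent copies for each of the $2^b$ values of the shared string, and output the majority of all the answers. The answers are independent, and the expected fraction of correct ones is at least $2/3$. By Chebyshev's inequality, the majority is wrong with probability at most $1/4$. The new protocol uses no shared randomness, so Theorem~\ref{thm:main} gives $2^bs=\Omega(n^{1/16})$. If $s$ is polylogarithmic, then $b=\Omega(\log n)$.

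Conversely, there are only $2^{\binom n2}$ input graphs. Newman's sampling argument \cite{New91} therefore reduces the shared randomness in the protocol of \cite{AGM12} to $O(\log n)$ bits, while keeping the error below $1/3$.
\end{proof}

\end{document}
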